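# A stopping-time proof of existence and uniqueness for steady channel flows with Navier slip

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sha, Wang and Xie constructed steady Navier–Stokes flows of arbitrary flux in planar channels with Navier slip. For small flux they proved uniqueness and convergence to shear flow. We give a short proof that uses no pressure, no Bogovskii operator and no comparison lemma for differential inequalities. We cut the channel into cells and derive one inequality between the cell energies. The a priori bound follows by applying it between consecutive cells of low energy. We also remove the assumption on the curvature of the walls.

## 1. Introduction

### The problem

Let $f_1,f_2$ be smooth functions on $\mathbb R$, and let
$$\Omega=\{(x,y):f_1(x)<y<f_2(x)\},\qquad f:=f_2-f_1\ge d>0,\qquad |f_1'|,|f_2'|\le\beta. \tag{1}$$
Fix $\alpha>0$. We study
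$$-\Delta u+u\cdot\nabla u+\nabla p=0,\quad \operatorname{div}u=0\ \text{ in }\Omega,\qquad u\cdot\nu=0,\quad (Du\,\nu+\alpha u)\cdot\tau=0\ \text{ on }\partial\Omega .$$
Here $Du$ is the symmetric gradient, and $\nu,\tau$ are the unit outer normal and tangent.

For an interval $I$, let $\Omega_I$ and $\Gamma_I$ be the parts of $\Omega$ and $\partial\Omega$ where $x\in I$. Put
$$\mathcal E(u;I)=\int_{\Omega_I}|\nabla u|^2+\int_{\Gamma_I}|u|^2 .$$
Let $H$ be the space of divergence-free fields, tangent to the walls, that lie in $H^1(\Omega_I)$ for every bounded $I$. The flux $\Phi=\int_{f_1}^{f_2}u_1\,dy$ of such a field does not depend on $x$. Let $V\subset H$ consist of the fields with bounded support. Define
$$a(u,\phi)=2\int_\Omega Du:D\phi+2\alpha\int_{\partial\Omega}u\cdot\phi,\qquad b(u,v,w)=\int_\Omega(u\cdot\nabla v)\cdot w .$$
For $u,w\in H$ and $\phi\in V$, integration by parts gives $b(u,\phi,w)=-b(u,w,\phi)$. In particular, $b(u,\phi,\phi)=0$. A *solution* is a field $u\in H$ such that
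$$N(u,\phi):=a(u,\phi)-b(u,\phi,u)=0\qquad\text{for all }\phi\in V.$$

### Known results

For no-slip walls, Amick [2] treated small flux, and Ladyzhenskaya and Solonnikov [8] treated arbitrary flux. For Navier slip, Li, Pan and Yang [11] treated straight outlets under a restriction on the flux. The best results I know for the channels (1) are those of Sha, Wang and Xie [12]. They involve the growth bound
$$\mathcal E(u;(-t,t))\le C\Big(1+\int_{-t}^tf^{-3}\Big)\qquad(t\ge0), \tag{2}$$
the curvature bound
$$f|f_1''|,\ f|f_2''|\le\gamma, \tag{3}$$
and two alternative conditions on the width $F(t)=f(\pm t)$ of an outlet as $t\to\infty$:

- **(I)** $\int_0^\infty F^{-3}=\infty$ and $F'(t)\to0$.
- **(II)** $R(t):=\int_t^\infty F^{-3}<\infty$ and $\sup_{[t,\infty)}|F'|=o(R(t)^{1/2})$.

The absolute value in (II) is missing from the statement of [12, Theorem 1.2]. It is used in the proof there and appears in the restatement in [9].

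**Theorem 1.1 of [12].** If $f$ is bounded, then for every $\Phi\ge0$ there is a solution satisfying (2), that is, with energy $O(1+t)$. For small $\Phi$ it is unique in this class, and on a straight outlet it differs from the shear flow by an $H^1$ field.

**Theorem 1.2 of [12].** Assume (3), with $f$ possibly unbounded. (i) For every $\Phi\ge0$ there is a solution satisfying (2). (ii) If both outlets satisfy (I), or both satisfy (II), then for small $\Phi$ it is unique in this class.

Both proofs use (3) and follow the method of [8]. They estimate the pressure through Bogovskii operators with uniform norms, and apply a three-part comparison lemma for differential inequalities. They use seven families of cut-offs. For unbounded width, they split into three cases for existence and two for local decay. The later no-slip papers [6, 10] also rely on the method of [8], and [9] takes the estimates of [12] as its input. I know of no simpler proof in the literature.

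### The result

Let $J_t$ be the interval between $0$ and $t$, and put $k(t)=\int_{J_t}f^{-5/3}$.

**Theorem.** *Assume only (1) and $\alpha>0$. For every $\Phi\ge0$ there is a solution $u$ with flux $\Phi$ that has the following properties.*

**(A)** *For every bounded interval $I$,*
$$\mathcal E(u;I)\le C\Phi^2\Big(1+\int_If^{-3}\Big),$$
*where $C$ depends only on $\alpha,\beta,d$ and $\max(1,\Phi)$.*

**(B)** *Suppose that $f$ is bounded, or that $f'(t)\to0$ and $k(t)\to\infty$ as $t\to\pm\infty$. There is $\Phi_0(\alpha,\Omega)>0$ such that, for $\Phi<\Phi_0$, $u$ is the only solution with flux $\Phi$ satisfying*
$$\liminf_{t\to+\infty}\frac{\mathcal E(u;J_t)}{k(t)^3}=\liminf_{t\to-\infty}\frac{\mathcal E(u;J_t)}{k(t)^3}=0. \tag{4}$$

**(C)** *Suppose that $\Omega_{(x_*,\infty)}$ is a straight half-strip, and let $U$ be its shear flow with flux $\Phi$. There is $\Phi_1(\alpha,\Omega)>0$ such that, for $\Phi<\Phi_1$, the norm $\|u-U\|_{H^1(\Omega_{(t,\infty)})}$ is finite for $t\ge x_*$ and decays exponentially in $t$.*

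This contains Theorems 1.1 and 1.2(i) of [12] in full. It gives Theorem 1.2(ii) when the growth bound is imposed on each outlet separately, and it includes all the uniqueness that the argument in [12] establishes. There is one exception to the printed wording of 1.2(ii). If the bound is imposed only on symmetric intervals, then a subcase of (I), with very unequal outlets and oscillating width, is reached neither by my proof nor by that of [12]. Section 7 gives the details.

### What is new

The main new step is the stopping-time argument in Section 4. It replaces the differential inequalities and the case distinctions, and it also gives the local decay needed for uniqueness. The statement is stronger too: (A) holds on every interval, and (3) is not needed.

The other ingredients are known. The flux carrier is of Hopf's type. Lemmas 1 and 2 follow [12], including the observation that Hardy's inequality is needed only for the normal component. Localizing the stream function is a standard way to avoid the pressure; see for example [3]. The cubic growth argument in Section 5 is a discrete form of one in [8].

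Under (3), the proof is complete at the end of Section 5. It uses only the Hardy and Sobolev inequalities, Rellich's theorem and the Leray–Schauder theorem. Assumption (3) enters only in Lemmas 1 and 2, and Section 6 proves those without it.

## 2. Cells, coercivity and the flux carrier

Unless stated otherwise, constants depend only on $\alpha,\beta,d,\max(1,\Phi)$ and, until Section 6, $\gamma$. In particular, they are uniform for $\Phi\le1$.

The coordinates
$$s=\int_0^x\frac{dt}{f(t)},\qquad \eta=\frac{y-f_1(x)}{f(x)}$$
map $\Omega$ onto $\mathbb R\times(0,1)$, because $f$ grows at most linearly. For $n\in\mathbb Z$, let $I_n=\{x:n<s<n+1\}$, and call $Q_n=\Omega_{I_n}$ a *cell*. Let $\ell_n\ge d$ be the value of $f$ at $s=n$. The derivative of $\log f$ with respect to $s$ is $f'(x)$, which is bounded. Hence
$$f\asymp\ell_n\ \text{ on }I_n,\qquad \int_{I_n}f^{-m}\,dx\asymp\ell_n^{1-m}\quad(m=0,\tfrac53,3). \tag{5}$$
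Also $f\nabla s=(1,0)$ and $f\nabla\eta=(-f_1'-\eta f',1)$. So the rescaled cells $\ell_n^{-1}Q_n$ are uniformly bi-Lipschitz images of the unit square.

Write
$$\|v\|_n^2=\mathcal E(v;I_n),\qquad \|v\|^2=\sum_n\|v\|_n^2 .$$
Integrating $|v(x,y)|^2\le2|v(x,f_1)|^2+2f\int_{f_1}^{f_2}|\partial_yv|^2dy$ over $Q_n$, and using $\ell_n\ge d$, gives
$$\|v\|_{L^2(Q_n)}\le C\ell_n\|v\|_n. \tag{6}$$
The Sobolev inequality on the square then gives $\|v\|_{L^4(Q_n)}\le C\ell_n^{1/2}\|v\|_n$. Therefore
$$\int_{Q_n}|u||\nabla v||w|\le C\ell_n\|u\|_n\|v\|_n\|w\|_n. \tag{7}$$

If $v\in H$ has zero flux, then $v=\nabla^\perp\psi:=(\partial_y\psi,-\partial_x\psi)$, where the stream function $\psi=\int_{f_1}^yv_1$ vanishes on both walls. This applies to every $v\in V$. Reflecting $\psi$ oddly across $\eta=0,1$ and mollifying in $(s,\eta)$ shows that smooth fields are dense in $V$. So our notion of solution agrees with that of [12].

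**Lemma 1.** *There is $\kappa>0$, independent of $\Phi$, such that $a(\phi,\phi)\ge2\kappa\|\phi\|^2$ for all $\phi\in V$.*

*Proof under (3).* We may take $\phi$ smooth. Then $2|D\phi|^2=|\nabla\phi|^2+\operatorname{div}(\phi\cdot\nabla\phi)$. Differentiating $\phi\cdot\nu=0$ along the wall gives $(\phi\cdot\nabla\phi)\cdot\nu=-(\phi\cdot\nabla\nu)\cdot\phi$. The curvature is at most $\gamma/d$, so
$$\int_\Omega|\nabla\phi|^2\le2\int_\Omega|D\phi|^2+\frac\gamma d\int_{\partial\Omega}|\phi|^2 .$$
Since $\alpha>0$, the lemma follows. ∎

**Lemma 2.** *There is $g\in H$ with flux $\Phi$ such that $\ell_n\|g\|_n\le C\Phi$ for all $n$, and $|b(\phi,\phi,g)|\le\kappa\|\phi\|^2$ for all $\phi\in V$.*

*Proof under (3).* Let $\delta>0$. Since $\int_0^1dt/t=\infty$, there is a smooth $\mu$ on $[0,1]$ that equals $0$ near $0$, equals $1$ near $1$, and satisfies $0\le\mu'(t)\le\delta/t$. Put
$$G=\Phi\mu(\eta),\qquad g=\nabla^\perp G.$$
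Then $g$ has flux $\Phi$ and vanishes near the walls. By (3), $|\nabla g|\le C_\delta\Phi/f^2$, so $\ell_n\|g\|_n\le C_\delta\Phi$.

Since $b(g,\phi,\phi)=0$,
$$b(\phi,\phi,g)=b(\phi,\phi,g)-b(g,\phi,\phi)=-\int_\Omega(\partial_x\phi_2-\partial_y\phi_1)\,\phi\cdot\nabla G. \tag{8}$$
The function $q=f\,\phi\cdot\nabla\eta=\phi_2-(f_1'+\eta f')\phi_1$ vanishes on the lower wall, and
$$|\phi\cdot\nabla G|\le\delta\Phi\frac{|q|}{y-f_1},\qquad |\partial_yq|\le C\Big(|\nabla\phi|+\frac{|\phi|}f\Big).$$
Hardy's inequality on vertical segments and (6) give
$$\|\phi\cdot\nabla G\|_{L^2(\Omega)}\le C(\beta,d)\,\delta\Phi\|\phi\|. \tag{9}$$
Now choose $\delta$ small in terms of $\kappa,\beta,d$ and $\max(1,\Phi)$. ∎

## 3. One energy inequality

Let $v=\nabla^\perp\psi\in H$ have zero flux, and let $i<j$ be integers. Fix a smooth $\zeta:\mathbb R\to[0,1]$ with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$. Put $\chi(x)=\zeta(s-i)\zeta(j+1-s)$. The *cut-off of $v$ between $i$ and $j$* is
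$$\phi=\nabla^\perp(\chi\psi)=\chi v-\chi'\psi\,e_2\in V.$$
It equals $v$ on $Q_n$ for $i<n<j$, and it vanishes on $Q_n$ for $n\notin[i,j]$. Moreover,
$$\|\phi\|_n\le C\|v\|_n\qquad\text{for all }n. \tag{10}$$
Indeed, $\phi=\chi v$ on the walls. Since $|\chi'|\le C/f$ and $|\chi''|\le C/f^2$, we have $|\nabla\phi|\le|\nabla v|+C|v|/f+C|\psi|/f^2$. Now use $\|\psi\|_{L^2(Q_n)}\le C\ell_n\|v\|_{L^2(Q_n)}$ and (6).

For the field $v$ under discussion, we always write
$$E_n=\|v\|_n^2,\qquad h_n=E_n+\ell_nE_n^{3/2}.$$

**Lemma 3.** *Let $u,U\in H$ have the same flux, and let $\phi$ be the cut-off of $v=u-U$ between $i$ and $j$. Suppose that*
$$N(u,\phi)=0,\qquad |b(\phi,\phi,U)|\le\kappa\|\phi\|^2,\qquad \ell_n\|U\|_n\le A\quad(n=i,j).$$
*Then*
$$\kappa\|\phi\|^2\le|N(U,\phi)|+C(1+A)(h_i+h_j).$$

*Proof.* We have
$$0=N(u,\phi)=N(U,\phi)+a(v,\phi)-b(v,\phi,U)-b(u,\phi,v).$$
Substitute $v=\phi+w$ and use $b(u,\phi,\phi)=0$:
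$$a(\phi,\phi)-b(\phi,\phi,U)=-N(U,\phi)-a(w,\phi)+b(w,\phi,U)+b(u,\phi,w).$$
The left side is at least $\kappa\|\phi\|^2$. The last three terms contain both $w$ and $\phi$, so only the cells $n=i,j$ contribute to them. By (7) and (10), each of these cells contributes at most $C(1+\ell_n\|U\|_n+\ell_n\|v\|_n)E_n$. ∎

The lemma involves only the cells $Q_i,\dots,Q_j$, so $U$ need only be defined there.

## 4. Existence: proof of (A)

**Approximate solutions.** By Lemma 2 and (7),
$$|N(g,\phi)|\le C\Phi\sum_n\ell_n^{-1}\|\phi\|_n\qquad(\phi\in V). \tag{11}$$
Let $V_M$ consist of the fields in $V$ that vanish on $Q_n$ for $|n|>M$. It is a Hilbert space with inner product $a$. Define $T:V_M\to V_M$ by
$$a(Tv,\phi)=-a(g,\phi)+b(g+v,\phi,g+v)\qquad(\phi\in V_M).$$
This map is continuous and compact, because $V_M$ embeds compactly in $L^4$. If $v=\lambda Tv$ with $0\le\lambda\le1$, then
$$a(v,v)=\lambda\big(b(v,v,g)-N(g,v)\big),$$
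so $\kappa\|v\|^2\le|N(g,v)|\le C_M\|v\|$. Thus all such $v$ lie in a bounded set, and the Leray–Schauder theorem [7, Theorem 11.3] gives a fixed point $v=v_M$. It satisfies $N(g+v,\phi)=0$ for all $\phi\in V_M$.

By (10), every cut-off of $v$ lies in $V_M$. Apply Lemma 3 with $U=g$, and then (11) and Young's inequality. We obtain a constant $C_1$, independent of $M$, such that for all $i<j$,
$$\sum_{i<n<j}E_n\le\frac12\sum_{n=i}^j\rho_n+C_1(h_i+h_j),\qquad \rho_n:=2C_1\Phi^2\ell_n^{-2}. \tag{12}$$

**The stopping-time argument.** The difficulty in (12) is that $h_n$ is superlinear in $E_n$. We avoid it by cutting only at cells where $E_n$ is already under control.

Take a number $B\ge0$ and any thresholds $r_n$ with
$$\rho_n\le r_n\le B^2\ell_n^{-2}. \tag{13}$$
Call $n$ *good* if $E_n\le r_n$, and *bad* otherwise. Every $n$ with $|n|>M$ is good. So the bad indices form finite *runs* $\{n:i<n<j\}$, each with good neighbours $i$ and $j$.

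Apply (12) to a run. Inside the run we have $\rho_n<E_n$, so these terms are absorbed by the left side. At $n=i,j$ we have $\rho_n\le r_n$ and $h_n\le(1+B)r_n$. Hence every run satisfies
$$\boxed{\ \sum_{i<n<j}r_n<\sum_{i<n<j}E_n\le K_B\,(r_i+r_j)\ }\qquad K_B:=1+2C_1(1+B). \tag{14}$$

**Conclusion.** Choose $r_n=\rho_n$ and $B=\sqrt{2C_1}\,\Phi$. Let $n_1\le n_2$, and consider the runs that meet $[n_1,n_2]$. At most two of their neighbours lie outside $[n_1,n_2]$, and each good index is a neighbour of at most two runs. Adding the contributions of the good cells and of these runs, we get
$$\sum_{n=n_1}^{n_2}E_n\le(1+2K_B)\sum_{n=n_1}^{n_2}\rho_n+2K_B\sup_n\rho_n\le C\Phi^2\Big(1+\sum_{n=n_1}^{n_2}\ell_n^{-2}\Big).$$
All but at most two of the intervals $I_n$ that meet a given interval $I$ are contained in it. So, by (5) and Lemma 2, $g+v_M$ satisfies the bound in (A), uniformly in $M$.

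A diagonal subsequence of $g+v_M$ converges weakly in $H^1(\Omega_I)$ and strongly in $L^4(\Omega_I)$ for every bounded $I$. The limit $u$ is therefore a solution with flux $\Phi$. It satisfies (A) by lower semicontinuity. ∎

## 5. Small flux: proofs of (B) and (C)

In this section $\Phi\le1$, and constants may depend on $\Omega$.

**Lemma 4.** *Suppose that $f$ is bounded or that $f'\to0$ at both ends. For all sufficiently small $\Phi$, the solution just constructed satisfies $\ell_n\|u\|_n\le C\Phi$ for all $n$.*

*Proof.* For bounded $f$, this is (A) with $I=I_n$.

Suppose that $f'\to0$. We use (14) with a slowly varying majorant of $\rho_n$, a device familiar from Tao's frequency envelopes. Fix an integer $L\ge4K_1$, and put
$$r_n=\sup_m2^{-|n-m|/L}\rho_m .$$
Then $r_n\le2r_m$ whenever $|n-m|\le L$.

Since $f'\to0$, all but finitely many of the ratios $\ell_{n+1}^2/\ell_n^2$ lie in $[2^{-1/L},2^{1/L}]$. Hence $\rho_n\le r_n\le\Lambda\rho_n$, with $\Lambda$ independent of $n$, $M$ and $\Phi$. If $2C_1\Lambda\Phi^2\le1$, then (13) holds with $B=1$.

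A run with at least $L$ elements would satisfy
$$\sum_{i<n<j}r_n\ge\frac L2\max(r_i,r_j)\ge K_1(r_i+r_j),$$
contrary to (14). So each bad $n$ is within distance $L$ of both neighbours of its run, and (14) gives $E_n\le4K_1r_n$. This bound also holds for good $n$. Thus $\ell_n\|v_M\|_n\le C\Phi$. Add $g$ and pass to the limit. ∎

**Comparing two solutions.** By (7), there is $\varepsilon_0\in(0,1]$ such that the hypothesis on $b$ in Lemma 3 holds whenever
$$\ell_n\|U\|_n\le\varepsilon_0\qquad(i\le n\le j).$$
If both fields in that lemma are solutions on these cells, then $N(U,\phi)=0$. Since $E_n\le h_n$, their difference satisfies
$$\sum_{n=i}^jE_n\le C_2(h_i+h_j). \tag{15}$$

**Proof of (B).** Since $f^{-3}\le d^{-4/3}f^{-5/3}$, part (A) gives
$$\mathcal E(u;J_t)\le C(1+k(t)). \tag{16}$$
So $u$ satisfies (4). Let $\tilde u$ be any solution with flux $\Phi$ satisfying (4), and put $v=\tilde u-u$. For small $\Phi$, Lemma 4 lets us use $u$ as the field $U$ in (15), for all $i<j$.

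Set $Y_j=E_0+\dots+E_j$ for $j\ge0$, and $Y_i=E_i+\dots+E_{-1}$ for $i<0$. Then
$$Y_i+Y_j\le C_2(h_i+h_j)\qquad(i<0\le j).$$
Suppose that $2C_2h_n\le Y_n$ along a sequence $n\to+\infty$ and along a sequence $n\to-\infty$. Then $Y_i+Y_j=0$ along these sequences, and $v=0$.

Otherwise, at one end, say the right, there is $n_0\ge0$ such that
$$Y_n<2C_2\big(E_n+\ell_nE_n^{3/2}\big)\qquad(n\ge n_0).$$
The strict inequality forces $E_{n_0}>0$, so $Y_n\ge Y_{n_0}>0$. Also $\ell_n\ge d$. With constants that may now depend on $v$, it follows that
$$E_n\ge c\min\{Y_n,(Y_n/\ell_n)^{2/3}\}\ge c'(Y_n/\ell_n)^{2/3}.$$
By concavity of the cube root,
$$Y_n^{1/3}-Y_{n-1}^{1/3}\ge\frac{E_n}{3Y_n^{2/3}}\ge\frac{c'}3\,\ell_n^{-2/3}\qquad(n>n_0).$$
Summing and using (5), we get $\mathcal E(v;J_t)^{1/3}\ge ck(t)-C$ for $t>0$. Since $k(t)\to\infty$, this contradicts (16) and (4) for $\tilde u$. ∎

**Proof of (C).** Translate vertically so that the outlet is $\{x>x_*,\ |y|<y_*\}$. The shear flow is
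$$U=\Phi\,\frac{y_*^2+y_*/\alpha-y^2}{\frac43y_*^3+2y_*^2/\alpha}\;e_1 .$$
It has flux $\Phi$, satisfies the slip condition, and solves the equations with a pressure linear in $x$.

Choose $n_*$ so that the cells with $n\ge n_*$ lie in the outlet. They are congruent squares, and $\ell_n\|U\|_n\le C\Phi$ on them. So for small $\Phi$, (15) applies to $v=u-U$. By (A), the $E_n$ with $n\ge n_*$ are bounded. Hence $h_n\le CE_n$, and
$$\sum_{n=i}^jE_n\le C(E_i+E_j)\qquad(n_*\le i<j).$$
The right side is bounded, so the series converges and $E_j\to0$. The tails $S_i=\sum_{n\ge i}E_n$ therefore satisfy $S_i\le C(S_i-S_{i+1})$, and so they decay geometrically. Together with (6), this proves (C). ∎

## 6. Removing the curvature bound

We now prove Lemmas 1 and 2 using only (1).

**Proof of Lemma 1.** We use the following form of Korn's inequality [1, 4], stated in this way in [5, Theorem 2.5]. If $Q$ is a bounded John domain and $\phi\in H^1(Q)$, there is a constant skew matrix $W$ with
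$$\|\nabla\phi-W\|_{L^2(Q)}\le C\|D\phi\|_{L^2(Q)},$$
where $C$ depends only on the John constant of $Q$. Up to scaling, the cells are uniformly bi-Lipschitz images of a square. So the inequality holds on every $Q_n$ with $C=C(\beta)$.

To bound $W$, square the identity
$$f\,We_2=\phi(x,f_2)-\phi(x,f_1)-\int_{f_1}^{f_2}(\partial_y\phi-We_2)\,dy$$
and integrate over $I_n$. Since $|W|^2=2|We_2|^2$, this gives
$$\ell_n^3|W|^2\le C\int_{\Gamma_{I_n}}|\phi|^2+C\ell_n\int_{Q_n}|D\phi|^2 .$$
As $|Q_n|\le C\ell_n^2$ and $\ell_n\ge d$, we obtain
$$\|\phi\|_n^2\le C\int_{Q_n}|D\phi|^2+C\int_{\Gamma_{I_n}}|\phi|^2 .$$
Sum over $n$. ∎

**Proof of Lemma 2.** Neither (8) nor (9) used (3). Only the bound on $\nabla^2G$ is missing, and we obtain it by mollifying.

Extend $G$ by $0$ below the channel and by $\Phi$ above it. Then $|\nabla G|\le C_\delta\Phi/f$, and $\nabla G$ is supported at distance at least $c_\delta f$ from the walls. Take a smooth partition of unity $\theta_n(x)=\theta(s-n)$, with $\theta\ge0$ supported in $[-\frac23,\frac23]$. Let $G_n$ be the mollification of $G$ at radius $\sigma\ell_n$, and put
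$$\tilde G=\sum_n\theta_nG_n .$$
If $\sigma$ is small in terms of $\delta$ and $\beta$, then $\tilde G=G$ near the walls, and on the support of $\theta_n$,
$$|G_n-G|\le C_\delta\sigma\Phi,\qquad \ell_n|\nabla G_n|+\ell_n^2|\nabla^2G_n|\le C_{\delta,\sigma}\Phi .$$
So $g=\nabla^\perp\tilde G$ lies in $H$, has flux $\Phi$, and satisfies $\ell_n\|g\|_n\le C_{\delta,\sigma}\Phi$.

It remains to estimate
$$\phi\cdot\nabla\tilde G=\sum_n\theta_n\,\phi\cdot\nabla G_n+\sum_n(G_n-G)\,\phi\cdot\nabla\theta_n .$$
By (6), the second sum has $L^2$ norm at most $C_\delta\sigma\Phi\|\phi\|$.

For the first sum, let $X$ be a point in the support of $\theta_n$, and let $|z|\le\sigma\ell_n$. If $\nabla G(X-z)\ne0$, then for small $\sigma$ the segment from $X-z$ to $X$ lies in $\tilde Q_n=\Omega\cap\{|s-n|<1\}$. In that case
$$\phi(X)\cdot\nabla G(X-z)=(\phi\cdot\nabla G)(X-z)+\big(\phi(X)-\phi(X-z)\big)\cdot\nabla G(X-z).$$
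Write the difference as an integral of $\nabla\phi$ along the segment, take $L^2$ norms in $X$, and average in $z$ against the mollifier. This gives
$$\|\theta_n\,\phi\cdot\nabla G_n\|_{L^2}\le\|\phi\cdot\nabla G\|_{L^2(\tilde Q_n)}+C_\delta\sigma\Phi\|\nabla\phi\|_{L^2(\tilde Q_n)}.$$
Each point lies in at most two of the sets $\tilde Q_n$. So (9) yields
$$\|\phi\cdot\nabla\tilde G\|_{L^2(\Omega)}\le(C\delta+C_\delta\sigma)\Phi\|\phi\|,$$
with $C$ independent of $\delta$. Choose first $\delta$ and then $\sigma$ small, and apply (8) to $\tilde G$. ∎

The proof of the Theorem is complete.

## 7. Deducing the statements of Sha, Wang and Xie

**Theorem 1.1.** Existence is (A). For bounded $f$ we have $k(t)\asymp|t|$, so every solution with energy $O(1+t)$ satisfies (4). Uniqueness is then (B), and convergence to the shear flow is (C).

**Theorem 1.2(i).** This is (A) with $I=(-t,t)$.

**Theorem 1.2(ii).** Each of (I) and (II) implies $F'\to0$ and $\int_0^\infty F^{-5/3}=\infty$. For (I) this is clear, since $F\ge d$. Under (II), $R(t)\to0$, so $F'\to0$. Also $F$ is unbounded, so for large $t$,
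$$F(t)^{-2}\le2\int_t^\infty|F'|F^{-3}\le2R(t)^{3/2}.$$
Hence $F^{-5/3}\ge cF^{-3}/R=-c(\log R)'$, whose integral diverges.

Thus (B) applies, even if the two outlets are of different types. In particular, $u$ is unique among the solutions that obey the growth bound on each outlet:
$$\mathcal E(u;J_t)\le C\Big(1+\int_{J_t}f^{-3}\Big)\qquad(t\in\mathbb R).$$

The symmetric bound (2) also implies (4), provided that
$$\liminf_{t\to\pm\infty}\ k(t)^{-3}\int_{-|t|}^{|t|}f^{-3}=0\qquad\text{for both signs}. \tag{17}$$
Condition (17) holds in each of the following cases.

- Both outlets satisfy (II). Then the integral is bounded.
- Both satisfy (I), and $\int_0^tf^{-3}\asymp\int_{-t}^0f^{-3}$ as $t\to\infty$. Then the integral is $O(k(t))$.
- Both satisfy (I), and each is bounded or eventually monotone. A bounded outlet has $k(t)\asymp|t|$. On an unbounded, eventually increasing outlet, (I) gives $F(t)\le t^{3/8}$ along a sequence $t\to\infty$. Along it $k^3\ge ct^{9/8}$, while the integral is $O(t)$.

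**The remaining case.** Under (I), condition (17) can fail. For example, one outlet may be straight while the other consists of very large chambers joined by sparse necks. There (2) allows the wide outlet as much energy as the narrow one, and I do not prove uniqueness in that larger class.

The argument in [12] does not prove it either. The proof of Proposition 5.8 there ends by showing that a nonzero difference of solutions has energy at least $c\lambda^3$ on $\{x:k(x)<\lambda\}$ for large $\lambda$. When (17) fails, this is compatible with (2). Every competitor that this lower bound does exclude satisfies (4), and so is excluded by (B).
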